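\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\S{\mathbb S}
\def\H{\mathbb H}
\def\R{\mathbb R}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\eps{\varepsilon}
\def\ii{\mathrm i}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Stability for typical masses]{On the stability of relative equilibria for typical masses in the curved $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask for which masses the gravitational $n$-body problem on a surface of constant curvature has a linearly stable relative equilibrium. We prove that, for large $n$, the answer obeys a zero--one law governed by the sign of the curvature. On the sphere, the proportion of such masses tends to $1$, although a typical system has no dominant body. For odd $n$, a proportion bounded away from zero even admits Lyapunov stable relative equilibria. In the Euclidean and hyperbolic planes the proportion tends to $0$ faster than exponentially. The stable orbits need no symmetry. They are obtained by gluing a Newtonian relative equilibrium, placed at a pole, to a ring of unequal masses on the equator.
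\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the masses for which $n$ gravitating particles can move rigidly and stably on the sphere $\S^2$, in the plane $\R^2$, or in the hyperbolic plane $\H^2$. The potential of a pair of unit masses at distance $d$ is $\cot d$, $1/d$, or $\coth d$, respectively. We impose no condition on the shape of the configuration.

In the plane, stability seems to require very unequal masses. This has been known for three bodies since Gascheau and Routh, and for rings since Maxwell. Moeckel, who studied systems with one large mass in \cite{moe1}, asked whether every linearly stable relative equilibrium has a dominant body, \cite[Problem 15]{acs}. Roberts excluded equal masses for $n\ge 24306$, \cite{rob}, and Hu and Wu recently answered the question in the affirmative for $n=4$, \cite{huwu}.

Mart\'inez and Sim\'o discovered that the sphere behaves differently: three equal masses can rotate stably on it, \cite{masimo}. Diacu, Mart\'inez, P\'erez-Chavela, and Sim\'o then found stable tetrahedral orbits, with one body at the pole and three equal masses near the equator, \cite{dmps}. They also reported numerical evidence that the stability of the triangle has no counterpart in $\H^2$, and suggested that the geometry of space strongly affects stability. Later work established the Lyapunov stability of fast rotations on the equator for three bodies, \cite{dsz}, and for regular polygons with an odd number of equal masses, \cite{yuzhu}. The two-body problem is treated in \cite{bgmm}. These results concern few bodies or special masses, so they leave open whether the phenomenon is an exception or the rule.

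We show that it is the rule. Let $p_\kappa(n)$ be the fraction, in the sense of Lebesgue measure, of the simplex $m_1+\dots+m_n=1$ for which a linearly stable relative equilibrium exists when the curvature is $\kappa$. Our main result, Theorem \ref{main}, gives
$$
\lim_{n\to\infty}p_\kappa(n)=\begin{cases}1,&\kappa>0,\\ 0,&\kappa\le0.\end{cases}
$$
At a typical point of the simplex the largest mass is about $(\log n)/n$. So the spherical version of Moeckel's question has a negative answer for asymptotically all masses, whereas for $\kappa\le0$ the same masses admit no stable relative equilibrium of any shape or size.

We proceed as follows. In Section 2 we write the characteristic polynomial as the determinant of a Hermitian matrix and give a way of counting its real roots. In Section 3 we show that, for $\kappa\le0$, stability forces half of the masses to be $\cO(n^{-3/2})$ times the total mass. Section 4 deals with two limit problems that arise on a rapidly rotating sphere. One is a ring on the equator, which we construct for all masses without large gaps between them. The other is a Newtonian cluster at the pole, which can hold the few smallest masses. In Section 5 we glue the two, resolve the resonances between them, and prove the main result. Section 6 lists the questions that remain open.

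\section{Relative equilibria and their characteristic polynomial}

After a rescaling we can take $\kappa\in\{1,0,-1\}$. The Lagrangian is $\frac12\sum m_i|\dot q_i|^2+U$, where $U$ is the sum over pairs of $m_im_j$ times the potential above. Collisions, and antipodal pairs on $\S^2$, are excluded. A relative equilibrium is a solution that follows the flow of a Killing field $Y$. In the moving frame the Lagrangian is $\frac12\sum m_i|\dot q_i+Y(q_i)|^2+U$, and the solution becomes a critical point of
$$
\Phi=\frac12\sum m_i|Y(q_i)|^2+U .
$$
We have $\nabla Y=\Omega J$, where $J$ is the rotation by $\pi/2$ and $\Omega$ is a function. The quantity $c=\Omega^2+\kappa|Y|^2$ is constant. It is positive exactly when $Y$ is a rotation, and then $c=\omega^2$, where $\omega$ is the angular velocity.

Let $K$ be the Hessian of $\Phi$ and, in orthonormal frames, put $\cM={\rm diag}(m_i\,{\rm Id})$ and $G={\rm diag}(-\ii m_i\Omega_iJ)$, with $\Omega_i=\Omega(q_i)$. Then $e^{\ii\nu t}v$ solves the linearized equations if and only if $P(\nu)v=0$, where
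$$
P(\nu)=\nu^2\cM+2\nu G+K .
$$
Since $P(-\nu)=P(\nu)^T$, the characteristic polynomial $\det P(\nu)$ is even. We denote its roots by $\pm\nu_1,\dots,\pm\nu_{2n}$.

We call the relative equilibrium \emph{spectrally stable} if all roots are real, except possibly for one pair with $\nu^2=c$, which is due to the isometries. This exception matters only for translations of $\H^2$. We call it \emph{linearly stable} if, moreover, $0$ is a root of multiplicity exactly two and every other root has multiplicity $\dim\ker P(\nu)$. The double root at $0$ disappears on reduction, so the reduced linear flow is then bounded. Lyapunov stability is understood modulo the rotations about the axis. The sets of masses that admit spectrally or linearly stable relative equilibria are semialgebraic cones, and in particular measurable.

For real $\nu$ the matrix $P(\nu)$ is Hermitian. We write $P[v]=\bar v^TPv$ and let $\ind P$ be the number of negative eigenvalues. Jumps of this index were used for Maxwell's ring in \cite{gi}.

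\begin{lemma}\label{count}
Let $Y$ be a rotation and let $0<t_1<\dots<t_l$ be such that every $P(t_j)$ is invertible. If $\sum_j|\ind P(t_{j+1})-\ind P(t_j)|\ge2n-1$, then the relative equilibrium is linearly stable.
\end{lemma}

\begin{proof}
At a root the index changes by at most $\dim\ker P(\nu)$, and this dimension is at most the multiplicity. By evenness, the kernels at the nonzero real roots have total dimension at least $4n-2$. Rotational invariance makes $0$ a root, necessarily of even multiplicity. As the degree is $4n$, all these inequalities are equalities.
\end{proof}

\section{The case of nonpositive curvature}

The starting point here is Roberts' idea of summing the squares of the eigenvalues, \cite{rob}; see also \cite{bjp}. In $\H^2$ the terms of this sum grow exponentially with the size of the configuration, but the equilibrium equations cancel the growth.

\begin{proposition}\label{neg}
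There is an absolute constant $C$ such that, in every spectrally stable relative equilibrium of $n\ge2$ bodies of total mass $M$ in $\R^2$ or $\H^2$, at least $n/2$ masses are at most $CMn^{-3/2}$.
\end{proposition}

\begin{proof}
The two leading coefficients of $\det P$ give $\sum\nu_k^2=4\sum\Omega_i^2-\tr(\cM^{-1}K)$. In $\H^2$ put $s_{ij}=\sinh d_{ij}$ and $c_{ij}=\cosh d_{ij}$. In $\R^2$ put $s_{ij}=d_{ij}$ and $c_{ij}=1$. The Laplacian of $\frac12|Y|^2$ is $2\Omega^2-\kappa|Y|^2$ and that of the pair potential is $c_{ij}/s_{ij}^3$. Hence
\begin{equation}\label{trace}
\sum_k\nu_k^2=\sum_i(\Omega_i^2+c-a_i),\qquad a_i=\sum_{j\ne i}\frac{m_jc_{ij}}{s_{ij}^3}.
\end{equation}
Suppose that $c\le0$. In $\R^2$ this means $\Omega=0$. In $\H^2$ the balance of forces gives
$$
\Omega_i^2\le|\Omega_i||Y(q_i)|\le\sum_{j\neq i} m_j/s_{ij}^2<a_i .
$$
In both cases $\sum\nu_k^2<nc\le c$, which contradicts spectral stability.

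So $Y$ is a rotation, and by scaling the masses we can take $\omega=1$. Let $\rho_i$ be the distance from $q_i$ to the centre. Put $z_i=\cosh\rho_i$, $x_i=\sinh\rho_i$ in $\H^2$, and $z_i=1$, $x_i=\rho_i$ in $\R^2$. Then $\Omega_i=z_i$ and $|Y(q_i)|=x_i$. Define
$$
A_i=\sum_{j\ne i}\frac{m_jz_j}{z_is_{ij}^3}.
$$
In $\R^2$ we have $a_i=A_i$. In $\H^2$ the law of cosines gives $x_i\,\partial c_{ij}/\partial\rho_i=z_ic_{ij}-z_j$, so the equation $\partial\Phi/\partial\rho_i=0$ yields $a_i=x_i^2+A_i$. This also holds if $\rho_i=0$. In both cases \eqref{trace} implies
\begin{equation}\label{sumA}
\sum A_i\le2n .
\end{equation}

Let $\delta M$ be the $\lceil n/2\rceil$-th smallest mass, and let $\mathcal G$ be the set of bodies with $m_i\ge\delta M$ and $A_i\le8$. By \eqref{sumA}, $|\mathcal G|\ge n/4$. Give the label $0$ to a body of the whole system nearest to the centre. Let $R,Z,X$ be the values of $\rho_i,z_i,x_i$ at an outermost body $i$ of $\mathcal G$. We may assume $X>0$, since otherwise $n\le4$. For this body, the balance of forces and H\"older's inequality give
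$$
ZX\le\sum_{j\ne i}\frac{m_j}{s_{ij}^2}\le A_i^{2/3}\Big(\sum_jm_j\frac{Z^2}{z_j^2}\Big)^{1/3},
$$
and therefore
\begin{equation}\label{radius}
ZX^3z_0^2\le64M .
\end{equation}
If $j,l\in\mathcal G$ are distinct and $z_l\ge z_j$, then $8\ge A_j\ge\delta M/s_{jl}^3$. Thus all pairs in $\mathcal G$ satisfy
\begin{equation}\label{sep}
s_{jl}\ge s:=(\delta M/8)^{1/3}\ge\tfrac18\,\delta^{1/3}XZ^{1/3}z_0^{2/3}.
\end{equation}
We write $\lesssim$ for an inequality up to an absolute factor. In $\R^2$, comparing areas gives $n\lesssim(1+X/s)^2\lesssim\delta^{-2/3}$, as required.

In $\H^2$, inequality \eqref{sep} gives $\sinh(d_{jl}/2)\ge\sigma:=\frac13\min(s,\sqrt s)$. If $\phi$ is the angle between the two bodies as seen from the centre, then
$$
\sinh^2\frac{d_{jl}}2=\sinh^2\frac{\rho_j-\rho_l}2+x_jx_l\sin^2\frac\phi2 .
$$
So a polar box of radial side $h=\min(1,\sigma/3)$ and angular side $\sigma/X$ contains at most one body of $\mathcal G$. It follows that
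$$
n\lesssim\big(1+(R-\rho_0)/h\big)(1+X/\sigma).
$$
If $s\le1$, then $R\le X$ and \eqref{sep} give $n\lesssim\delta^{-2/3}$ again. If $s>1$, put $Q=Z/z_0$. Then $h\ge1/9$, $R-\rho_0\le\log2Q$, and $X/\sigma\lesssim\delta^{-1/6}Q^{1/3}$. Hence $n\lesssim\delta^{-1/6}Q^{1/2}$.

It remains to bound $Q$. If $Q\ge2$, then $i\ne0$, $X\ge Z/2$, and $s_{0i}\le2z_0Z$. By \eqref{sumA} and \eqref{radius},
$$
2n\ge A_0\ge\frac{\delta M}{8z_0^4Z^2}\ge\frac{\delta Q^2}{4096}.
$$
So in all cases $Q^2\lesssim n/\delta$. For $s>1$ we obtain $\delta\lesssim n^{-9/5}\le n^{-3/2}$.
\end{proof}

\section{Two limit problems on the sphere}

When $\omega$ is large, the centrifugal force is weak only near the equator and near the poles. We first study each of these regions by itself.

\subsection{\bf A ring on the equator}

Let $r\ge3$ be odd and let $\varphi_1<\dots<\varphi_r<\varphi_{r+1}:=\varphi_1+\pi$. We place the mass $m_j$ on the equator at the longitude $\theta_j=\varphi_j+j\pi$. Up to rotations, these configurations form the open simplex of the gaps $g_j=\varphi_{j+1}-\varphi_j>0$, $\sum g_j=\pi$. On this simplex
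$$
V:=-U=\sum_{i<j}(-1)^{j-i+1}m_im_j\cot(\varphi_j-\varphi_i).
$$
Because $r$ is odd, this description is invariant under cyclic relabelling. By a \emph{run} we mean a sequence of at least $2$ and at most $r$ cyclically consecutive masses.

\begin{lemma}\label{coercive}
Suppose that every run $w_1,\dots,w_L$ satisfies
\begin{equation}\label{block}
(w_1-w_2+w_3-\dots\pm w_L)^2<w_1^2+\dots+w_L^2 .
\end{equation}
Then $V$ attains its minimum in the open simplex.
\end{lemma}

\begin{proof}
We show that $V\to+\infty$ along any sequence that converges to the boundary. After relabelling, $g_r$ has a positive limit and $g_l\to0$ for some $l<r$. Then $\cot(\varphi_j-\varphi_i)=(\varphi_j-\varphi_i)^{-1}+\cO(1)$, so
$$
V=\int_0^\infty F(e^{-sg_1},\dots,e^{-sg_{r-1}})\,ds+\cO(1),
$$
where
$$
F(t)=\sum_{i<j}(-1)^{j-i+1}m_im_j\,t_i\cdots t_{j-1}.
$$
A vertex $t\in\{0,1\}^{r-1}$ cuts $m_1,\dots,m_r$ into single masses and runs, at the places where $t_i=0$. Each run contributes to $F(t)$ half the difference between the right and left sides of \eqref{block}. So there is $b>0$ with $F(t)\ge bt_l$ at every vertex. Both sides are affine in each variable, so the inequality holds on the whole cube. Hence $V\ge b/g_l-\cO(1)$.
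\end{proof}

We say that the masses are \emph{graded} if their increasing rearrangement satisfies $m_{(i+2)}\le\sqrt2\,m_{(i)}$ for $1\le i\le r-2$. The ratio of the largest to the smallest mass may thus be exponentially large in $r$.

\begin{lemma}\label{order}
Graded masses satisfy \eqref{block} when taken in the cyclic order
$$m_{(1)},m_{(3)},\dots,m_{(r)},m_{(r-1)},\dots,m_{(4)},m_{(2)}.$$
\end{lemma}

\begin{proof}
In this order adjacent masses have ratio at most $\sqrt2$, and each set $\{j:m_j>t\}$ is an arc. Take a run, mark one of its smallest terms, and normalize that term to $1$. Let $p$ and $q$ be the largest terms to its left and to its right, with the value $1$ for an empty side.

The terms of the run that exceed $t$ form one interval if $t<1$, and at most one interval on each side of the mark if $t\ge1$. An alternating sum of ones over an interval has modulus at most $1$. Integrating over $t$, we bound the modulus of the alternating sum of the run by $p+q-1$. Moreover,
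$$
(p+q-1)^2\le\tfrac12(2p-1)^2+\tfrac12(2q-1)^2=1+2p(p-1)+2q(q-1).
$$
Let $u_0=1,u_1,u_2,\dots$ be the terms read leftwards from the mark. Then $u_l^2\ge2(u_l^2-u_{l-1}^2)$. Summing up to the largest term gives $\sum_{l\ge1}u_l^2\ge2(p^2-1)\ge2p(p-1)$. One of these two inequalities is strict unless the left side is empty. The same holds on the right, and at least one side is not empty.
\end{proof}

We call a critical point of $V$ with positive definite Hessian on the simplex a \emph{stable ring}, and we put $C_l=\sum m_je^{\ii l\theta_j}$. To obtain nondegeneracy we use the following theorem of Johnson, \cite{joh}, conjectured by Albouy and Moeckel, \cite{am}: \emph{if $x_1<\dots<x_{2p}$, then the skew-symmetric matrix with entries $(x_j-x_i)^{-2}$, $i<j$, has positive Pfaffian.}

\begin{proposition}\label{ring}
Let $r\ge3$ be odd, and let $\gamma_1\ne\gamma_3$ be nonnegative numbers. Almost every graded mass vector admits a stable ring with $\gamma_1|C_1|\ne\gamma_3|C_3|$. Every stable ring is a Lyapunov stable relative equilibrium on $\S^2$ for all large $\omega$.
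\end{proposition}

\begin{proof}
Lemmas \ref{coercive} and \ref{order} provide a minimum of $V$. There are finitely many orderings, so we may fix one. Let $S$ be the skew-symmetric matrix with $S_{ij}=\sin^{-2}(\varphi_j-\varphi_i)$ for $i<j$. Then
\begin{equation}\label{gradV}
\frac{\partial V}{\partial\varphi_i}=(-1)^{i+1}m_i\sum_jS_{ij}(-1)^jm_j .
\end{equation}
Rotate so that all $\varphi_j\in(0,\pi)$ and put $x_j=-\cot\varphi_j$. Then $\sin(\varphi_j-\varphi_i)=(x_j-x_i)\sin\varphi_i\sin\varphi_j$. By Johnson's theorem, the Pfaffian $\pi_j$ of $S$ with row and column $j$ removed is positive. So $S$ has rank $r-1$, and its kernel is spanned by $((-1)^j\pi_j)_j$. Normalize $\sum m_j=1$. Then $g$ is a critical point exactly when
$$
m=\Pi(g):=(\pi_1,\dots,\pi_r)\big/\textstyle\sum\pi_j .
$$
Here $\Pi$ is an analytic map between simplices of the same dimension.

Let $\delta g$ be in the kernel of the Hessian, and put $\delta m=D\Pi(g)\delta g$. Differentiating \eqref{gradV} along $m=\Pi(g)$ shows that $((-1)^j\delta m_j)_j\in\ker S$. So $\delta m$ is proportional to $m$, and hence zero. By Sard's theorem, for almost every $m$ all critical points are therefore nondegenerate.

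With $m=\Pi(g)$, the function $\gamma_1^2|C_1|^2-\gamma_3^2|C_3|^2$ is analytic in $g$. Let $g_2=g_4=\dots=g_{r-1}=t\to0$, while the other gaps stay away from zero. Then $\pi_1\sim t^{1-r}$ and $\pi_j=\cO(t^{3-r})$ for $j>1$. Thus $m\to(1,0,\dots,0)$, and the function tends to $\gamma_1^2-\gamma_3^2\ne0$. So its zero set is null, and so is the image of that set under $\Pi$.

Finally, let $\zeta_j$ be the height of body $j$ above the equatorial plane. Then $\Phi=\frac12\omega^2\sum m_j(1-\zeta_j^2)+U$, and $U$ is even in $\zeta$. For large $\omega$, a stable ring is thus a nondegenerate maximum of $\Phi$ modulo rotations. The Jacobi integral $\frac12\sum m_j|\dot q_j|^2-\Phi$ of the moving frame is then a Lyapunov function.
\end{proof}

\subsection{\bf A Newtonian cluster}

The smallest masses of a typical system need not be graded, and we will put them at the pole. Consider a planar relative equilibrium $a=(a_1,\dots,a_N)$ with angular velocity $1$, that is, a critical point of
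$$
\Phi_0(x)=\frac12\sum m_i|x_i|^2+U_0(x),\qquad U_0=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad r_{ij}=|x_i-x_j| .
$$
We have $\sum m_ia_i=0$. Put $I=\sum m_i|a_i|^2$, and denote the matrices of Section 2 by $P_0,\cM_0,K_0$.

The matrix $P_0$ splits into three $\cM_0$-orthogonal blocks. On translations $K_0=\cM_0$, and $\cM_0^{-1}P_0(\nu)$ has the eigenvalues $(\nu\pm1)^2$. On the span of $a$ and $Ja$ we have $K_0a=3\cM_0a$ and $K_0Ja=0$, so $\cM_0^{-1}P_0(\nu)$ has determinant $\nu^2(\nu^2-1)$. These two blocks together are invertible with index $1$ for $0<\nu<1$. Let $E$ be the complementary subspace, of dimension $2N-4$. Identifying $\R^2$ with $\mathbb C$, we define
\begin{gather*}
U_1(x)=-\frac18\sum_{i<j}m_im_j\left(\frac{(|x_i|^2-|x_j|^2)^2}{r_{ij}^3}+3r_{ij}\right),\\
\Lambda=\sum m_i|a_i|^4+2U_1(a),\qquad\alpha=\sum m_i|a_i|^2a_i,\qquad\beta=\sum m_ia_i^3 .
\end{gather*}
We call $a$ an \emph{admissible cluster} if:
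\begin{itemize}
\item[(i)] $P_0(0)$ and $P_0(1)$ are positive definite on $E$;
\item[(ii)] $P_0(1/\sqrt2)$ is invertible on $E$, with index $N-2$;
\item[(iii)] $\Lambda<0$ and $7|\alpha|\ne9|\beta|$.
\end{itemize}
These properties are preserved when the masses are multiplied by $s$ and $a$ by $s^{1/3}$. We obtain admissible clusters from a chain of small masses near a triangular Lagrange point. This limit goes back to Xia, \cite{xia}, and Moeckel, \cite{moe2}. We give the proof for the form we need.

\begin{proposition}\label{cluster}
Let $B\subset(0,\infty)^k$ be compact. There are $0<\mu_1<\mu_2<1/2$ and $\tau_0>0$ such that the masses $1-\mu,\mu,\tau b_1,\dots,\tau b_k$ admit an admissible cluster whenever $b\in B$, $\mu\in[\mu_1,\mu_2]$, and $0<\tau<\tau_0$.
\end{proposition}

\begin{proof}
Let $\Psi(y)=\frac12|y|^2+(1-\mu)/|y-a_1|+\mu/|y-a_2|$. When $a_1=-\mu$ and $a_2=1-\mu$, the Hessian $H$ of $\Psi$ at a triangular point has eigenvalues $\lambda_1>\lambda_2>0$, with sum $3$ and product $27\mu(1-\mu)/4$.

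Put $t=\tau^{1/3}$ and write the positions of the small bodies as $y+t\xi_i$, with $\sum b_i\xi_i=0$. We take the weighted mean of their equations, and divide the deviations from this mean by $t$. The resulting system is analytic at $t=0$. There it consists of the two-body equations, the equation $\nabla\Psi(y)=0$, and
$$
H\xi_i+\sum_{j\ne i}b_j\frac{\xi_j-\xi_i}{|\xi_j-\xi_i|^3}=0 .
$$
We solve the last equations by placing Moulton's collinear configuration with multiplier $\lambda_2$ on the eigenline of $\lambda_2$. The operator $v\mapsto\big(\sum_{j\ne i} b_j(v_i-v_j)/|\xi_i-\xi_j|^3\big)_i$ on $\R^k$ then has eigenvalues $\lambda_2\ell$. The numbers $\ell\ge0$ depend only on $b$ and are bounded on $B$. Each of them gives a block ${\rm diag}(k_1,k_2)$ of the linearized equations, with
$$
k_1=\lambda_1-\lambda_2\ell,\qquad k_2=\lambda_2(1+2\ell).
$$
Choose $\mu_2$ so small that $k_1>0$ and $\lambda_2\ell/2+k_1k_2<1/4$ for all $\mu\le\mu_2$ and $b\in B$, and put $\mu_1=\mu_2/2$. The Jacobian at $t=0$ is block triangular and invertible modulo rotations. The implicit function theorem gives a relative equilibrium for small $t$, uniformly in $(\mu,b)$.

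In $\cM_0$-orthonormal coordinates, the entries that couple large and small bodies are $\cO(\sqrt\tau)$, and $E$ tends to the space of displacements of the small bodies. So $P_0(\nu)|_E$ tends to the direct sum of the $k=N-2$ blocks
$$
\begin{pmatrix}\nu^2+k_1&2\ii\nu\\-2\ii\nu&\nu^2+k_2\end{pmatrix}.
$$
Each has positive trace and determinant $\nu^4-(1-\lambda_2\ell)\nu^2+k_1k_2$. The determinant is positive at $\nu=0,1$ and negative at $\nu=1/\sqrt2$. This proves (i) and (ii).

The quantities in (iii) tend to their two-body values, since a pair of small bodies contributes only $\cO(\tau^{5/3})$ to $U_1$. With $h=\mu(1-\mu)$, these values are
$$
\Lambda=h(1-3h)-h(1-h)=-2h^2,\qquad\alpha=\beta=h(1-2\mu)\ne0 .\qedhere
$$
\end{proof}

\section{The gluing of the limit problems and the main result}

A nondegenerate planar relative equilibrium can be continued to small curvature, \cite{bgpr}. We need to continue it together with a ring and to control the spectrum. The difficulty is that, as $\omega\to\infty$, many roots collide at $0$ and at $\pm\omega$. They could leave the real axis there, as in the study of the tetrahedral orbits near the equator in \cite{dmps}.

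\begin{proposition}\label{glue}
Consider an admissible cluster of $N$ bodies and a stable ring of $r$ bodies such that $7|\alpha C_1|\ne9|\beta C_3|$. Then, for all large $\omega$, these $n=N+r$ masses admit a linearly stable relative equilibrium on $\S^2$ with angular velocity $\omega$.
\end{proposition}

The proof takes the next four subsections. The index $i$ refers to the cluster, whose total mass is $M_c$, and the index $j$ to the ring. All error terms refer to the limit $\omega\to\infty$ with the masses fixed.

\subsection{\bf Existence}

Put $\eps=\omega^{-2/3}$ and rescale time so that the angular velocity is $1$. This replaces $U$ by $\eps^3U$. We write
$$
q_i=(\eps x_i,z_i),\quad z_i=\sqrt{1-\eps^2|x_i|^2},\qquad q_j=\Big(\sqrt{1-\zeta_j^2}\,u_j,\zeta_j\Big),\quad u_j=e^{\ii\theta_j}.
$$
Up to a constant,
\begin{equation}\label{Phi}
\Phi=\eps^2\Phi_c(x,\eps)-\frac12\sum m_j\zeta_j^2+\eps^3U_r(\theta,\zeta)+\eps^3\sum_{i,j}m_im_jf(q_i\cdot q_j),
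\end{equation}
where $f(s)=s/\sqrt{1-s^2}=s+s^3/2+\cO(s^5)$ and $U_r=-V(\theta)+\cO(|\zeta|^2)$. If $\chi$ is the chord of an arc $d$, then $\cot d=1/\chi-3\chi/8+\cO(\chi^3)$. Hence $\Phi_c$ is analytic in $(x,\eps^2)$ and
$$
\Phi_c=\Phi_0+\eps^2U_1+\cO(\eps^4).
$$

By (i), $K_0$ is positive definite on the $\cM_0$-orthogonal complement $T$ of $Ja$. So $\Phi_c$ has a critical point $a^\eps=a+\eps^2a'+\cO(\eps^4)$ in $T$, with $K_0a'=-\nabla U_1(a)$. This point is a relative equilibrium of the cluster alone on $\S^2$. The invariance of the potential under rotations about horizontal axes gives $\sum m_iz_ia_i^\eps=0$, and therefore
\begin{equation}\label{moment}
\sum m_ia_i^\eps=\tfrac12\eps^2\alpha+\cO(\eps^4).
\end{equation}

Write $x=e^{\ii\psi}(a^\eps+y)$ with $y\in T$. For $\theta$ near the given ring and any $\psi$, the equations $\eps^{-2}\partial_y\Phi=0$ and $\partial_\zeta\Phi=0$ have an analytic solution. Since $K_0=\cM_0$ on translations, it has the form
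\begin{equation}\label{fast}
y_i=-\eps^2e^{-\ii\psi}C_1(\theta)+\cO(\eps^4),\qquad\zeta_j=\eps^3M_c+\cO(\eps^5).
\end{equation}
We substitute this into \eqref{Phi}, and use \eqref{moment} together with the identity $4(w\cdot u)^3=3|w|^2\re(w\bar u)+\re(w^3\bar u^3)$, valid for $|u|=1$. Up to a function of $\eps$ alone, we obtain
\begin{gather}
\Phi_{\rm red}(\theta,\psi)=-\eps^3V(\theta)+\eps^6\Big(W(\theta,\psi)-\tfrac12M_c|C_1(\theta)|^2\Big)+\cO(\eps^8),\label{red}\\
W=\tfrac78\re\big(\alpha\bar C_1e^{\ii\psi}\big)+\tfrac18\re\big(\beta\bar C_3e^{3\ii\psi}\big).\notag
\end{gather}

At the given ring, $W=A_1\cos(\psi+p_1)+A_3\cos(3\psi+p_3)$ with $A_1,A_3\ge0$, and $A_1\ne9A_3$ by hypothesis. At a degenerate minimum we would have $W'=W''=W'''=0$, which forces $A_1=9A_3$. So $W$ has a minimum $\psi_*$ with $w_*:=W''(\psi_*)>0$.

Let $\rho=\sum m_j\theta_j/\sum m_j$ and $\vartheta_j=\theta_j-\rho$. The function $\Phi_{\rm red}$ depends only on $\vartheta$ and $\psi-\rho$. At $\eps=0$, the equations $\eps^{-3}\partial_\vartheta\Phi_{\rm red}=0$ and $\eps^{-6}\partial_\psi\Phi_{\rm red}=0$ have an invertible, block triangular Jacobian. They give a relative equilibrium for all small $\eps$. Its $\vartheta$ is within $\cO(\eps^3)$ of that of the given ring, and its phase tends to $\psi_*$. We now rotate the whole configuration so that $\psi=0$.

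We write $P$ in the tangent coordinates $(\eps\,\delta x,\delta\theta,\delta\zeta)$. On the cluster, $G={\rm diag}(-\ii m_iJ)$ exactly, because the term of the Lagrangian that is linear in the velocities is $\eps^2\sum m_iJx_i\cdot\dot x_i$. The kinetic form there is
\begin{equation}\label{kin}
\cM[v]=\sum m_i\big(|v_i|^2+\eps^2|x_i\cdot v_i|^2/z_i^2\big).
\end{equation}
On the ring, $G=\cO(\eps^3)$, and $G$ only couples $\delta\theta_j$ with $\delta\zeta_j$. So as $\eps\to0$,
\begin{equation}\label{limit}
P(\nu)\to P_0(\nu)\oplus{\rm diag}(\nu^2m_j)\oplus{\rm diag}\big((\nu^2-1)m_j\big).
\end{equation}

\subsection{\bf The roots near $0$}

We compute the index at $\nu=\gamma\eps^2$ for fixed $\gamma>0$. Call a tangent vector \emph{fast} if $\delta\theta=0$ and $\delta\psi=0$, and \emph{slow} if it is tangent to the manifold \eqref{fast}. These two subspaces are $K$-orthogonal, since $\partial_y\Phi$ and $\partial_\zeta\Phi$ vanish along that manifold. The fast block of $P(\nu)$ tends to $K_0|_T\oplus{\rm diag}(-m_j)$, which is invertible with index $r$.

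We parametrize the slow vectors by $\delta\theta$ and $\eta=\eps(\delta\psi-\delta\rho)$. By \eqref{fast}, a unit slow vector has
$$
\eps\,\delta x=(\eta+\eps\,\delta\rho)\,\partial_\psi x+\cO(\eps^3),\qquad\delta\zeta=\cO(\eps^4),
$$
and $\partial_\psi x\to Ja$. The form $G$ vanishes on complex multiples of a real vector, so its slow block is $\cO(\eps^3)$. The slow block of $\cM$ tends to $\sum m_j|\delta\theta_j|^2+I|\eta|^2$.

The mixed block of $P(\nu)$ is $2\nu G+\cO(\nu^2)$. We have $GJa=\ii\cM_0a$ and $K_0a=3\cM_0a$. So eliminating the fast variables subtracts $\frac43\nu^2I|\eta|^2+o(\nu^2)$ from the slow block. The slow block of $K$ is the Hessian of \eqref{red}. Altogether, the Schur complement is
$$
-\eps^3D^2V[\delta\vartheta]+\eps^4\Big(\gamma^2\sum m_j|\delta\theta_j|^2+\big(w_*-\tfrac13\gamma^2I\big)|\eta|^2\Big)+o(\eps^4).
$$
The $r-1$ directions $\delta\vartheta$ are negative, and the direction $\delta\rho$ is positive. Fix positive numbers $\gamma_\pm$ with $\gamma_-^2<3w_*/I<\gamma_+^2$. For small $\eps$, the matrices $P(\gamma_\pm\eps^2)$ are invertible, and
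\begin{equation}\label{near0}
\ind P(\gamma_-\eps^2)=2r-1,\qquad\ind P(\gamma_+\eps^2)=2r .
\end{equation}

\subsection{\bf The roots near $1$}

Put $\sigma=\eps^2I/(2M_c)$. We claim that, for small $\eps$,
\begin{equation}\label{near1}
\ind P(1-\sigma)\ge r+2 .
\end{equation}
Let $P^\eps$ and $\cM^\eps$ be the matrices of the cluster alone, at $a^\eps$. We first find two negative directions for $P^\eps(1-\sigma)$.

Let $e=(1,\ii)/\sqrt2\in\mathbb C^2$, so that $-\ii Je=-e$. Tilting the axis of rotation shows that $P^\eps(1)v=0$ for $v_i=(1-\eps^2|a_i^\eps|^2)^{1/2}e$. Hence
$$
P^\eps(1-\sigma)v=-2\sigma(\cM^\eps+G)v+\sigma^2\cM^\eps v .
$$
By \eqref{kin}, $(\cM^\eps+G)v=\cO(\eps^2)$ and $(\cM^\eps+G)[v]=\frac12\eps^2I+\cO(\eps^4)$. It follows that
\begin{equation}\label{tilt}
P^\eps(1-\sigma)v=\cO(\eps^4),\qquad P^\eps(1-\sigma)[v]=-\frac{I^2}{4M_c}\eps^4+\cO(\eps^6).
\end{equation}

Next let $k=a+2\ii Ja\in(\mathbb C^2)^N$, the mode that makes the orbits eccentric. It satisfies $P_0(1)k=0$ and $P_0'(1)[k]=2I$. The coefficient of $\eps^2$ in $P^\eps(1)[k]$ is
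$$
\sum m_i|a_i|^4+D^2U_1(a,a)+4D^2U_1(Ja,Ja)+D^3U_0(a,a,a')+4D^3U_0(Ja,Ja,a'),
$$
with all derivatives taken at $a$. The functions $U_0$ and $U_1$ are rotation invariant and homogeneous of degrees $-1$ and $1$. This gives
\begin{gather*}
D^2U_1(a,a)=0,\qquad D^2U_1(Ja,Ja)=U_1,\\
D^3U_0(a,a,\cdot)=6\nabla U_0,\qquad D^3U_0(Ja,Ja,\cdot)=-3\nabla U_0 .
\end{gather*}
Moreover, $\nabla U_0\cdot a'=-\cM_0a\cdot a'=-\frac13a\cdot K_0a'=\frac13U_1$. So the coefficient equals $\Lambda$, and
\begin{equation}\label{kepler}
P^\eps(1-\sigma)[k]=(\Lambda-I^2/M_c)\,\eps^2+\cO(\eps^4).
\end{equation}
By (iii), the leading term is negative.

Let $\Delta$ be the cluster block of $P(1-\sigma)$ minus $P^\eps(1-\sigma)$, and let $\mathbf e=(e,\dots,e)$. We check that $\Delta=\cO(\eps^4)$ and $\Delta[\mathbf e]=\cO(\eps^6)$. By \eqref{fast}, $x-a^\eps$ is the translation by $-\eps^2C_1$, up to $\cO(\eps^4)$. There are four contributions.
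\begin{itemize}
\item The form \eqref{kin} changes by $\cO(\eps^4)$. On $\mathbf e$ the change is $-\eps^4C_1\cdot\sum m_ia_i+\cO(\eps^6)=\cO(\eps^6)$.
\item The Hessian of $U_0$ is translation invariant, so it changes by $\cO(\eps^4)$. It annihilates $\mathbf e$ at every point.
\item The Hessian of $\eps^2U_1$ changes by $\cO(\eps^4)$. Since $U_1$ is a quadratic polynomial along translations, the change on $\mathbf e$ is $\cO(\eps^6)$. The remainder of $\Phi_c$ contributes $\cO(\eps^6)$.
\item The last term of \eqref{Phi} contributes the form
$$w\mapsto3\eps^4\sum_{i,j} m_im_j(a_i\cdot u_j)|w_i\cdot u_j|^2+\cO(\eps^6).$$
The sum vanishes at $w=\mathbf e$, because $|e\cdot u_j|^2=1/2$ and $\sum m_ia_i=0$.
\end{itemize}
Since $v=\mathbf e+\cO(\eps^2)$, the estimates \eqref{tilt} and \eqref{kepler} remain true for the cluster block of $P(1-\sigma)$.

The $\delta\zeta$ block of $P(1-\sigma)$ is ${\rm diag}(-2\sigma m_j)+\cO(\eps^3)$. Its coupling to the cluster is $\eps^2m_im_j\,\partial_{x_i}\partial_{\zeta_j}f(q_i\cdot q_j)=\cO(\eps^4)$. Now restrict $P(1-\sigma)$ to the span of $\eps^{-2}v$, $\eps^{-1}k$, and the $r$ vectors $\eps^{-1}\partial_{\zeta_j}$. In this basis the restriction tends to a diagonal matrix with negative entries. This proves \eqref{near1}.

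\subsection{\bf Counting the roots}

Fix $\delta>0$ so small that $P_0(\delta)$ and $P_0(1-\delta)$ are positive definite on $E$. For small $\eps$, the limit \eqref{limit} gives the index at $\delta$, $1/\sqrt2$, and $1-\delta$. If $1-\sigma$ is a root, we move it slightly, which preserves \eqref{near1}. Together with \eqref{near0}, we obtain
$$
\begin{array}{c|ccccccc}
\nu&\gamma_-\eps^2&\gamma_+\eps^2&\delta&1/\sqrt2&1-\delta&1-\sigma&\text{large}\\ \hline
\ind P(\nu)&2r-1&2r&r+1&r+N-1&r+1&\ge r+2&0
\end{array}
$$
The jumps add up to at least
$$
1+(r-1)+(N-2)+(N-2)+1+(r+2)=2n-1 .
$$
Proposition \ref{glue} now follows from Lemma \ref{count}.\qed

\subsection{\bf Typical masses}

A uniformly distributed point of the simplex is obtained by normalizing $n$ independent exponential variables of mean $1$. Since stability depends only on mass ratios, we take these variables as the masses. Their increasing rearrangement has R\'enyi's representation
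$$
X_i=\sum_{l\le i}\frac{e_l}{n-l+1},
$$
where the $e_l$ are again independent exponential variables. Put $\Gamma_i=e_1+\dots+e_i$. Then $X_i\ge\Gamma_i/n$, and $nX_i\to\Gamma_i$ for fixed $i$.

\begin{lemma}\label{gaps}
There is an absolute constant $C$ such that, for every $k\ge2$,
$$
\limsup_{n\to\infty}\ \mathbb P\big(X_{i+4}>\sqrt2\,X_i\ \text{ for some }k<i\le n-4\big)\le C/k .
$$
\end{lemma}

\begin{proof}
Let $D_i=e_{i+1}+\dots+e_{i+4}$. The inequality $X_{i+4}>\sqrt2X_i$ implies $D_i>\frac25(n-i-3)X_i$.

For $i\le n/2$ and $n\ge18$, this gives $D_i>\Gamma_i/8$. The variables $D_i$ and $\Gamma_i$ are independent, and $\mathbb E\,\Gamma_i^{-2}=1/((i-1)(i-2))$. By Markov's inequality the probability is $\cO(i^{-2})$, and the sum over $i>k$ is $\cO(1/k)$.

For $i>n/2$, put $l=n-i-3$. The sample median tends to $\log2$ in probability, so we may assume that all these $X_i$ are at least $1/2$. Then $D_i>l/5$, and the indices with $l>k$ contribute $\cO(1/k)$. The remaining $k$ indices contribute $o(1)$, since $X_{n-k-3}\to\infty$ in probability.
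\end{proof}

\subsection{\bf The main result}

We can now put the pieces together. Proportions refer to the normalized Lebesgue measure on the simplex of masses.

\begin{theorem}\label{main}
Consider the $n$-body problem on the simply connected complete surface of constant curvature $\kappa$.
\begin{enumerate}
\item If $\kappa>0$, the proportion of masses that admit a linearly stable relative equilibrium for every sufficiently large angular velocity tends to $1$ as $n\to\infty$.
\item If $\kappa>0$ and $n\ge3$ is odd, almost all masses that satisfy $m_{(i+2)}\le\sqrt2\,m_{(i)}$ for every $i$ admit Lyapunov stable relative equilibria. The proportion of these masses stays bounded away from zero as $n\to\infty$.
\item If $\kappa\le0$, the proportion of masses that admit a spectrally stable relative equilibrium is at most $(C/n)^{n/4}$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

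\begin{proof}
(1) Fix $\eta>0$. We treat even and odd $n$ separately, and choose $k$ so that $n-k$ is odd and the bound of Lemma \ref{gaps} is less than $\eta$. Choose $L$ so that, for large $n$, the inequalities $1/L\le nX_1\le nX_k\le L$ fail with probability less than $\eta$. Apply Proposition \ref{cluster} to $B=[1/(4L),L]^k$.

With probability tending to $1$, the sample contains masses $m'\in[1,2]$ and $m''$ with $m''/(m'+m'')\in[\mu_1,\mu_2]$. Suppose that it does, and that the inequalities above hold. For large $n$, the masses $m'$ and $m''$ are not among the $k$ smallest. After division by $m'+m''\in[1,4]$, the masses $m',m'',X_1,\dots,X_k$ have the form required in Proposition \ref{cluster}, with $\tau=1/n$. So for large $n$ they admit an admissible cluster.

The number $r=n-k-2$ of the remaining masses is odd. Outside the event of Lemma \ref{gaps} they are graded, since only two terms were removed from $X_{k+1},\dots,X_n$. Thus, with probability at least $1-2\eta-o(1)$, the masses split into those of an admissible cluster and an odd number of graded ones.

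Fix the labels and the masses of the cluster, and an admissible configuration for them. By (iii), we can apply Proposition \ref{ring} with $\gamma_1=7|\alpha|$ and $\gamma_3=9|\beta|$. It shows that the hypotheses of Proposition \ref{glue} hold for almost every choice of the graded masses. There are finitely many choices of labels, and the set of masses in statement (1) is semialgebraic. By Fubini's theorem, that set contains almost all masses that split as above. Since $\eta$ is arbitrary, (1) follows.

(2) The first assertion is contained in Proposition \ref{ring}. The ratios $\Gamma_i/\Gamma_{i+1}$ are independent, and $\mathbb P(\Gamma_i/\Gamma_{i+1}\le t)=t^i$ for $0\le t\le1$. So the probability that $X_{i+1}\le2^{1/4}X_i$ for all $i\le k+1$ has a limit that is at least
$$
p=\prod_{i\ge1}(1-2^{-i/4})>0 .
$$
By Lemma \ref{gaps}, the lower limit of the proportion of graded masses is at least $p-C/k$ for every $k$, and hence at least $p$.

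(3) Let $l=\lceil n/2\rceil$. Any $l$ coordinates of a uniform point of the simplex have a joint density bounded by $(n-1)!/(n-1-l)!\le n^l$. By Proposition \ref{neg}, the proportion is at most $2^n(Cn^{-1/2})^l$. This is the stated bound, after a change of $C$.
\end{proof}

\begin{remark}
Suppose instead that the masses are drawn independently from a positive density on a compact interval of $(0,\infty)$. Then they are graded with probability tending to $1$. So for large odd $n$ they admit, with high probability, a Lyapunov stable relative equilibrium on $\S^2$. By Proposition \ref{neg}, for large $n$ they never admit a spectrally stable one in $\R^2$ or $\H^2$.
\end{remark}

\section{Conclusions and outlook}

The stable triangles of \cite{masimo} and the stable tetrahedra of \cite{dmps} are thus early instances of the typical behaviour on the sphere. The reason can be read from Lemma \ref{coercive}. Each body is repelled by the antipodes of the others, and when bodies and antipodes alternate along the equator, this repulsion overcomes the attraction. No such repulsion exists for $\kappa\le0$, where all the terms in \eqref{sumA} are positive.

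Several questions remain. Theorem \ref{main} is asymptotic, and we do not know whether all masses admit a stable relative equilibrium on $\S^2$ for every $n$. Our construction can fail for masses in geometric progression with a moderate ratio. The orbits of Proposition \ref{glue} are shown to be linearly stable only, and it would be interesting to find Lyapunov stable ones for even $n\ge4$. Finally, Proposition \ref{neg} shows that many masses must be small, but it does not produce a single dominant body. So it does not settle Moeckel's question in $\R^2$, nor its analogue in $\H^2$.

\end{document}
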